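\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Fast diffusion with H\"older continuous noise]{Singular and multivalued stochastic fast diffusion equations with H\"older continuous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness of stochastic fast diffusion equations with nonlinear multiplicative noise, for all exponents $m\in[0,1]$ and in every dimension. The noise coefficient is $\frac12$-H\"older continuous in the solution and only measurable in the other variables. In the multivalued case $m=0$ we also assume that, at the value zero, it either vanishes or is Lipschitz continuous. Uniqueness and $L^1$-contraction hold for signed distributional solutions, without entropy conditions. The exponent $\frac12$ is optimal for every $m$. If the coefficient vanishes at zero, the solutions are analytically strong.
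\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
dX_t\in\Delta\phi(X_t)\,dt+\sum_{i=1}^\infty\sigma^i(t,x,X_t(x))\,d\beta^i_t,\qquad X_0=x_0,
\end{equation}
on a bounded smooth domain $\OO\subseteq\R^d$ with homogeneous Dirichlet conditions. Here $\phi(r)=|r|^m\Sgn(r)$ with $m\in[0,1]$, and the $\beta^i$ are independent Brownian motions. For $m=0$ the nonlinearity is the sign graph, with $\phi(0)=[-1,1]$.

Gess and R\"ockner \cite{GR} proved well-posedness for this drift and a noise $B(t,X_t)dW_t$, in the sense of stochastic variational inequalities. They assume linear growth of $B$ in $L^2$ and
\begin{equation}\label{eq:GR}
\|B(t,v)-B(t,w)\|_{L_2(U,H^{-1})}\le C\|v-w\|_{H^{-1}}.
\end{equation}
For a noise acting pointwise, as in \eqref{eq:main}, this is a severe restriction. It makes $v\mapsto\sigma^i(v)$ weakly sequentially continuous on $L^2$, so that $\sigma^i$ has to be affine. Its slope has to be a multiplier of $H^{-1}$, which requires regularity in $x$.

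We obtain two results. The first (Theorem \ref{thm:main}) replaces \eqref{eq:GR} by the Yamada--Watanabe condition
\begin{equation}\label{eq:YW}
|\sigma(t,x,r)-\sigma(t,x,r')|_{\ell^2}^2\le L\big(|r-r'|+|r-r'|^2\big),
\end{equation}
with no regularity in $x$. For $m>0$ no other structural condition is needed. For $m=0$ we also ask that $\sigma$ vanishes at $r=0$ or is Lipschitz continuous at that point. In particular, the multivalued equation is well posed for all Lipschitz coefficients and for $\sqrt{|r|}$. The exponent $\frac12$ cannot be lowered for any $m$ (Proposition \ref{prop:sharp}).

The second result (Theorem \ref{thm:strong}) concerns regularity. In \cite{GR} strong solutions are constructed for linear noise with $C^1$ coefficients, and it is pointed out there that decay at zero, rather than linearity, is the relevant property. We prove that \eqref{eq:YW} and $\sigma(t,x,0)=0$ suffice.

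Since $\sigma$ is applied pointwise, we work with function-valued data. The nonlocal coefficients and the general $H^{-1}$ data allowed in \cite{GR} are not covered here.

Conditions of the type \eqref{eq:GR} are also imposed in \cite{RRW,GT}, and in the later extensions of \cite{GR} by Neu{\ss} \cite{N} and by Gess, R\"ockner and Wu \cite{GRW}. Nonlinear pointwise noise has been treated by entropy and kinetic methods, see \cite{BVW,DHV,GH}. The closest results are the following. Dareiotis, Gerencs\'er and Gess \cite{DGG} prove well-posedness of entropy solutions for $m>1$, with $\sigma$ H\"older continuous in $x$ and of order greater than $\frac12$ in $r$. Fehrman and Gess \cite{FG2} treat all $m>0$ and coefficients such as $\sqrt r$, for nonnegative kinetic solutions on the torus; see also \cite{FG1} for linear noise. For the heat equation the Yamada--Watanabe argument \cite{YW} was adapted by Viot, and much rougher noise can now be handled, see \cite{MP,LXY} and the references there. We know of no earlier well-posedness result for the multivalued equation with nonlinear pointwise noise. Nor do we know of one under \eqref{eq:YW} alone for $0<m<1$.

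Let us describe the method. For $m>0$ the difference of two solutions satisfies $dw=\Delta(aw)dt+h\,d\beta$, with $a$ rough and unbounded. The usual smoothing of $w^+$ at a constant level is not compatible with this drift. We smooth at a variable level $\theta$ which solves the same linear equation, $\partial_t\theta=\Delta(a\theta)+1$, and regularize once more in $H^{-1}$. The main difficulty is that $\theta$ has no lower bound. We overcome it by an iteration over scales, which shows that $w/\theta$ is square integrable with a suitable weight. For $m=0$ the level is instead an explicit function of the two solutions. Existence then rests on a rigidity property of Young measures (Appendix \ref{app:young}).

Some ingredients are classical. Measuring one solution relative to another is the relative entropy principle, see \cite{MMP}. Resolvent energies were used for distributional solutions by Brezis and Crandall \cite{BC}, and the smoothing of $a$ is taken from the duality method, see \cite{V}. The reduction of Young measures by a two-point functional goes back to DiPerna \cite{D}. A different comparison with an auxiliary linear process is used in \cite{LXY}.

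\subsection{Notation}
We fix $T>0$ and a probability space $\Omega$ with a normal filtration $(\mathcal F_t)$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\OO)$, $\langle\cdot,\cdot\rangle$ for the pairing extending the $L^2$ product, $\iint$ for $\int_0^T\!\int_\OO dx\,dt$, and $h\,d\beta$ for $\sum_ih^id\beta^i$. The space $\LL^p$ consists of the progressively measurable elements of $L^p(\Omega\times[0,T]\times\OO)$, real or $\ell^2$-valued. The projection onto the first $N$ Dirichlet eigenfunctions is $\pi_N$.

An equation $dw=(\Delta z+b)dt+h\,d\beta$ holds \emph{weakly} if $w$ is adapted, continuous in $H^{-1}$, and
\[
d\langle w,\psi\rangle=\big(\langle z,\Delta\psi\rangle+\langle b,\psi\rangle\big)dt+\langle h,\psi\rangle d\beta
\]
for every Dirichlet eigenfunction $\psi$. For $w\in H^{-1}$ we set $\|w^+\|_1=\sup\{\langle w,\zeta\rangle:\zeta\in H^1_0,\ 0\le\zeta\le1\}$, which is the usual quantity if $w\in L^2$. For $\tau\in(0,1]$ we fix a smooth, even, convex function $j_\tau$ with
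\[
j_\tau(0)=0,\quad |r|-\tau\le j_\tau(r)\le|r|,\quad |r|j_\tau''(r)\le\tau1_{\{|r|\le\tau\}}.
\]

\section{Weak solutions}

Let $\sigma:\Omega\times[0,T]\times\OO\times\R\to\ell^2$ be progressively measurable. We display only its last argument, and assume:
\begin{itemize}
\item[(A)] $\sigma(0)\in\LL^4$, and \eqref{eq:YW} holds with a constant $L$.
\item[(B)] If $m=0$, then one of the following holds:
\[
\text{(B1)}\quad|\sigma(r)-\sigma(0)|\le L|r|\ \text{ for all }r,\qquad\qquad\text{(B2)}\quad\sigma(0)=0.
\]
\end{itemize}

\begin{defn}
Let $x_0\in L^4(\Omega,\mathcal F_0;L^4)$. A process $X\in\LL^4$ with $X_0=x_0$ is a \emph{weak solution} to \eqref{eq:main} if $dX=\Delta\xi\,dt+\sigma(X)d\beta$ holds weakly for some $\xi\in\LL^2$ with $\xi\in\phi(X)$ a.e.
\end{defn}

The word ``weak'' is meant analytically: the stochastic basis is given.

\begin{thm}\label{thm:main}
Let $m\in[0,1]$, $d\ge1$, and assume \textup{(A)}, \textup{(B)}. For every $x_0\in L^4(\Omega,\mathcal F_0;L^4)$, equation \eqref{eq:main} has exactly one weak solution. Weak solutions $X,Y$ with initial data $x_0,y_0$ satisfy
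\begin{equation}\label{eq:contr}
\E\|(X_t-Y_t)^+\|_1\le\E\|(x_0-y_0)^+\|_1,\qquad t\in[0,T].
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq:contr} the solution map preserves order and extends by continuity to data in $L^1(\Omega,\mathcal F_0;L^1)$. If $m=0$ and (B) fails, the proof still gives a weak solution on some stochastic basis. We have not been able to decide uniqueness in that case.
\end{rem}

We first prove \eqref{eq:contr}. Let $X,Y$ be weak solutions with selections $\xi,\xi'$, and put
\[
w=X-Y,\quad z=\xi-\xi',\quad h=\sigma(X)-\sigma(Y),\quad u=|X|+|Y|,\quad\Lambda=L(1+|w|).
\]
Then $dw=\Delta z\,dt+h\,d\beta$, $wz\ge0$ and $|h|^2\le\Lambda|w|$. For parameters $\lambda>0$, $K\ge1$ and a function $\rho\ge0$ define
\begin{equation}\label{eq:F}
F(w,\rho)=\max\Big\{\langle w,\zeta\rangle-\frac12\int_\OO\big(\rho\zeta^2+\lambda|\nabla\zeta|^2\big)dx:\ \zeta\in H^1_0,\ 0\le\zeta\le K\Big\}.
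\end{equation}
Clearly $F\ge0$. If $K=1$, then
\begin{equation}\label{eq:Fbounds}
F(w,0)-\tfrac12\|\rho\|_1\le F(w,\rho)\le\|w^+\|_1,\qquad F(w,0)\uparrow\|w^+\|_1\ \text{ as }\lambda\downarrow0.
\end{equation}
We write $\zeta$ for the maximizer. By Appendix \ref{app:F}, for $w,\rho\in L^2$ there is a set $D$ such that
\begin{equation}\label{eq:D}
-\lambda\Delta\zeta=(w-\rho\zeta)1_D,\qquad\{w>0,\ \zeta<K\}\subseteq D.
\end{equation}
The evolution of $F$ is described by Lemma \ref{lem:ito}.

\subsection{The singular case}

\begin{prop}\label{prop:sing}
If $m\in(0,1]$ and \textup{(A)} holds, then \eqref{eq:contr} holds.
\end{prop}

\begin{proof}
Let $a=z/w$ on $\{w\ne0\}$ and $a=1$ elsewhere, and let $\alpha=a\wedge1$. We have $z=aw$, $|z|\le2|w|^m$ and $\alpha\ge m(1+u)^{m-1}$. In particular,
\begin{equation}\label{eq:Lambda}
\Lambda^2/\alpha\le C(1+u)^3\in\LL^1.
\end{equation}

\textbf{Step 1:} The auxiliary equation.

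For $\tilde a_n=(a\wedge n)\vee\frac1n$ we have $(z-\tilde a_nw)^2(1+1/\tilde a_n)\le2z^21_{\{a>n\}}+2w^2/n$. Extend $\tilde a_n$ by $1$ outside $\OO$ and mollify it in $x$, at a sufficiently small deterministic scale. This gives progressively measurable $a_n\in[\frac1n,n]$, with bounded spatial derivatives, such that
\[
e_n:=z-a_nw\quad\text{satisfies}\quad\E\iint e_n^2(1+1/a_n)\to0.
\]
For each $\omega$ let $\theta_n\in L^2(0,T;H^1_0)\cap C([0,T];L^2)$ solve
\[
\partial_t\theta_n=\Delta(a_n\theta_n)+1,\qquad\theta_n(0)=1.
\]
This process is adapted, and $0\le\theta_n\le C_n$ by the maximum principle. Moreover,
\begin{equation}\label{eq:theta}
\iint a_n\theta_n^2\le C,\qquad\|\theta_n(t)\|_1\le(1+T)|\OO|.
\end{equation}
The first bound is the energy estimate in $H^{-1}$. For the second, test with the superharmonic function $1\wedge N\psi_1$, where $\psi_1>0$ is the first eigenfunction, and let $N\to\infty$. By the Cauchy--Schwarz inequality,
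\begin{equation}\label{eq:res}
\E\iint|e_n|(1+|w|+\theta_n)\to0.
\end{equation}

Let $\delta,\ve\in(0,1]$ and $\lambda=8\delta^{1+m}$. We apply Lemma \ref{lem:ito} with $\rho=\delta+\ve\theta_n$, $P=\ve a_n\theta_n$, $b=\ve$ and $k=0$. Since $P\ge0$, integration by parts and \eqref{eq:D} give
\[
\int_\OO\big(z\Delta\zeta+\zeta\nabla P\cdot\nabla\zeta\big)\le\int_\OO(z-P\zeta)\Delta\zeta=-\frac1\lambda\int_D(a_ny+e_n)(y-\delta\zeta),
\]
where $y=w-\ve\theta_n\zeta$. On $B=\{|w|>2\rho\zeta\}$, both $y$ and $y-\delta\zeta$ have the sign of $w$ and modulus at least $|w|/2$. Hence $4a_ny(y-\delta\zeta)\ge wz-|e_nw|$ on $B$. Furthermore, $a_ny(y-\delta\zeta)$ is negative only if $0<y<\delta\zeta$. In that case $y\le w<\rho\zeta$ and
\[
a_ny=\frac yw(z-e_n)\le2y^m+|e_n|.
\]
Altogether,
\[
(a_ny+e_n)(y-\delta\zeta)\ge\tfrac14wz1_B-2(\delta\zeta)^{1+m}1_{\{0<w<\rho\zeta\}}-C_K|e_n|(1+|w|+\theta_n).
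\]
Using \eqref{eq:res} we arrive at
\begin{equation}\label{eq:key}
\begin{split}
\E F(w_t,\rho_t)\le{}&\E F(w_0,\rho_0)+\E\int_0^t\!\!\int_\OO\Big(\frac14\zeta^{1+m}1_{\{0<w<\rho\zeta\}}-\frac\ve2\zeta^2\Big)\\
&+\E\int_0^t\!\!\int_D\Big(\frac{|h|^2}{2\rho}-\frac{wz}{4\lambda}1_B\Big)+o(1),
\end{split}
\end{equation}
where $o(1)\to0$ as $n\to\infty$ for fixed $\delta,\ve,K$.

\textbf{Step 2:} Iteration over scales.

Define
\[
I(\delta)=1+\limsup_{n\to\infty}\E\iint\frac{\alpha w^2}{(\delta+\theta_n)^2}.
\]
Trivially $I(\delta)\le C\delta^{-2}$. We claim that $I$ is bounded on $(0,1]$.

Take $\ve=1$ and $t=T$ in \eqref{eq:key}. We have $F(w_0,\rho_0)\le\frac12\|w_0\|_2^2$ and $\zeta^{1+m}\le1+\zeta^2$. We estimate $|h|^2/\rho\le\Lambda|w|/\rho$ by the Cauchy--Schwarz inequality and \eqref{eq:Lambda}. This yields
\begin{equation}\label{eq:boot}
\limsup_{n\to\infty}\E\iint\Big(\zeta^2+\frac{wz}{\delta^{1+m}}1_{D\cap B}\Big)\le CI(\delta)^{1/2},
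\end{equation}
with $C$ independent of $\delta$ and $K$.

Let $c=\frac{1+m}2$, so that $\delta^c\ge\delta$. By \eqref{eq:D}, a point with $w>0$ satisfies $\zeta=K$, or satisfies $w\le2\rho\zeta$, or lies in $D\cap B$. Since $\alpha w^2\le wz$, it follows that
\[
\frac{\alpha(w^+)^2}{(\delta^c+\theta_n)^2}\le4\zeta^2+\frac{wz}{\delta^{1+m}}1_{D\cap B}+\frac{w^2}{\delta^{1+m}}1_{\{w>K\delta^c\}}.
\]
We integrate, use \eqref{eq:boot}, and let $K\to\infty$. Exchanging $X$ and $Y$ does not change $a_n$ or $\theta_n$, so the same bound holds for $w^-$. Therefore
\[
I(\delta^c)\le C_0I(\delta)^{1/2},\qquad\delta\in(0,1],
\]
for some $C_0\ge1$. After $N$ iterations,
\[
I(\delta)\le C_0^2\,I\big(\delta^{c^{-N}}\big)^{2^{-N}}\le C_0^2\,C^{2^{-N}}\delta^{-2(2c)^{-N}}.
\]
Because $2c=1+m>1$, letting $N\to\infty$ gives $I(\delta)\le C_0^2$.

\textbf{Step 3:} Conclusion.

Now take $K=1$ in \eqref{eq:key}. Where $|w|\le2\rho$ we have $|h|^2/2\rho\le\Lambda1_{\{w\ne0\}}$. The remaining points lie in $B$. There $|h|^2/2\rho$ can exceed $wz/4\lambda$ only on
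\[
S_\delta=\{0<|z|<16\delta^m\Lambda\},
\]
since $\rho\ge\delta$. With \eqref{eq:Fbounds} and \eqref{eq:theta} we obtain
\begin{align*}
\E F(w_t,0)\le{}&\E\|w_0^+\|_1+C(\delta+\ve)+\sup_n\E\iint(1+\Lambda)1_{\{0<|w|\le2\rho\}}\\
&+\limsup_{n\to\infty}\E\iint\frac{|h|^2}\rho1_{S_\delta}.
\end{align*}
As $\rho\ge\ve(\delta+\theta_n)$, the last term is at most $\ve^{-1}C_0(\E\iint1_{S_\delta}\Lambda^2/\alpha)^{1/2}$. This tends to zero as $\delta\to0$. The supremum tends to zero as $\delta+\ve\to0$, because then $\rho\to0$ in $\LL^1$, uniformly in $n$. Let first $\delta\to0$ and then $\ve\to0$.
\end{proof}

\subsection{The multivalued case}

\begin{prop}\label{prop:multi}
If $m=0$ and \textup{(A)}, \textup{(B)} hold, then \eqref{eq:contr} holds.
\end{prop}

\begin{proof}
\textbf{Step 1:} Approximation of the given solutions.

Let $X^n$ solve the non-degenerate equation \eqref{eq:visc} with the fixed noise coefficient $g^n=g:=\sigma(X)$. Then $\partial_t(X^n-X)=\Delta(\phi_n(X^n)-\xi)$. The primitive $\Phi_n$ of $\phi_n$ is convex, and $|\Phi_n(r)-|r||\le(1+r^2)/n$. Since $\xi X=|X|$, the energy identity in $H^{-1}$ gives
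\[
\frac12\E\|X^n_t-X_t\|^2_{H^{-1}}+\E\int_0^t\!\!\int_\OO\big(|X^n|-\xi X^n\big)\le\frac Cn.
\]
By \eqref{eq:apriori}, a subsequence of $X^n$ generates a progressively measurable Young measure on $\Omega\times[0,T]\times\OO$. The last estimate shows that it satisfies (a) of Lemma \ref{lem:young}, for the coefficient $g$, which does not depend on $r$. Condition (b) follows by taking weak limits in \eqref{eq:entropy}, using \eqref{eq:q} and the weak continuity of the It\^o integral. Hence $X^n\to X$ in $\LL^2$. In the same way we define $Y^n$, and $Y^n\to Y$ in $\LL^2$.

\textbf{Step 2:} Choice of the level.

Let $\delta,\ve\in(0,\frac12]$, $\lambda=\sqrt\delta$ and $K=1$. Put $s=1$ in case (B1) and $s=\delta$ in case (B2), and
\[
\eta(r)=\tanh\big(\sqrt{r^2+s^2}-s\big).
\]
Differentiation shows that
\[
0\le\eta\le|r|\wedge1,\qquad\int_\R|\eta''|\le4,\qquad|\eta''|+\frac{(\eta')^2}\eta\le\frac C{\sqrt{r^2+s^2}}.
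\]
In both cases it follows, with $C$ independent of $\delta$, that
\begin{align}
\big(|\eta''|+(\eta')^2/\eta\big)(r)\,|\sigma(r)|^2&\le C(1+|r|+|\sigma(0)|^2),\label{eq:eta1}\\
|\sigma(r)-\sigma(0)|^2&\le C(1+r^2)(\delta+\eta(r)).\label{eq:eta2}
\end{align}

By \eqref{eq:entropy}, Lemma \ref{lem:ito} applies to $w$ and $\theta^n=\ve(\eta(X^n)+\eta(Y^n))$. Call the resulting coefficients $P^n,b^n,k^n$. Since $(\eta')^2\phi_n'\le C_s/n$, the bound \eqref{eq:apriori} gives $\nabla P^n\to0$ in $\LL^2$. By Step 1 we have, in $\LL^2$,
\[
\delta+\theta^n\to\rho:=\delta+\ve(\eta(X)+\eta(Y)),\qquad k^n\to k:=\ve\big(\eta'(X)\sigma(X)+\eta'(Y)\sigma(Y)\big).
\]
By \eqref{eq:eta1}, $\E\iint|k|^2/\rho\le C\ve$. Next apply \eqref{eq:entropy} to the convex function with second derivative $|\eta''|$ which vanishes to first order at $0$. This gives
\[
\E\iint|\eta''(X^n)|\phi_n'(X^n)|\nabla X^n|^2\le4\E\|x_0\|_1+\frac12\E\iint|\eta''(X^n)||\sigma(X)|^2,
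\]
and likewise for $Y^n$. Thus $\limsup_n\E\iint|b^n|\le C\ve$, again by \eqref{eq:eta1}.

We bound the term containing $b^n$ in this way, and pass to the limit in the other terms by Lemma \ref{lem:static}(ii). With \eqref{eq:Fbounds} we get
\begin{equation}\label{eq:key0}
\E F(w_t,0)\le\E\|w_0^+\|_1+C(\delta+\ve)+\E\int_0^t\!\!\int_D\Big(\frac{z(\rho\zeta-w)}\lambda+\frac{|h|^2}\rho\Big),
\end{equation}
where $\zeta$ and $D$ now belong to $(w,\rho)$.

\textbf{Step 3:} Conclusion.

If $z<0$, then $w\le0$ and $z(\rho\zeta-w)\le0$. If $z>0$, then $X\ge0\ge Y$, so that $w=u\ge\rho-\delta$. Hence $z(\rho\zeta-w)/\lambda\le2\sqrt\delta$ everywhere.

Fix $\ve$ and let $\delta\to0$. Then $\rho$ converges uniformly to a function $\rho^0\le\rho\wedge2\ve$. For a.e.\ $(\omega,t)$, the functions $(w-\rho\zeta)1_D=-\lambda\Delta\zeta$ are bounded in $L^2$ and tend to zero as distributions. They therefore tend to zero weakly in $L^2$. Testing with $\sgn(w)1_{\{|w|>\rho^0\}}$ gives
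\[
\int_D(|w|-\rho^0)^+dx\to0,\qquad\text{and so}\qquad|D\cap\{|w|>\rho^0\}|\to0.
\]
By \eqref{eq:eta2} we have $|h|^2/\rho\le C\ve^{-1}(1+u^2)$. Thus $\{|w|>\rho^0\}$ does not contribute to the limit in \eqref{eq:key0}. On its complement, $|h|^2/\rho\le2L1_{\{0<|w|\le2\ve\}}$. We conclude that
\[
\E\|w_t^+\|_1\le\E\|w_0^+\|_1+C\ve+2L\,\E\iint1_{\{0<|w|\le2\ve\}},
\]
and it remains to let $\ve\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:exist}

Uniqueness and \eqref{eq:contr} follow from Propositions \ref{prop:sing} and \ref{prop:multi}. For existence, let $\sigma_n$ be the mollification of $\sigma$ in $r$ at scale $1/n$. It is Lipschitz continuous in $r$, and $|\sigma_n-\sigma|^2\le2L/n$. Let $X^n$ solve \eqref{eq:visc} with $g^n=\sigma_n(X^n)$, and put $\xi^n=\phi_n(X^n)$.

\textbf{Step 1:} Compactness.

By \eqref{eq:apriori}, $\Delta\xi^n$ is bounded in $L^2(\Omega\times[0,T];H^{-2})$ and $g^n$ is bounded in $\LL^4$. So the laws of $X^n$ are tight on $C([0,T];H^{-3})$. Here $H^{-2}$ and $H^{-3}$ are defined by powers of the Dirichlet Laplacian.

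If $m=0$, we also consider the measures $\nu^n_t=dx\,\delta_{X^n_t(x)}$ on $\ov\OO\times[-\infty,\infty]$. Let $\eta\in C_c^\infty(\R)$ and $\psi\in C^\infty_c(\OO)$. Combine \eqref{eq:visc} with \eqref{eq:entropy} for $\eta-\eta'(0)r$. This shows that $\langle\eta(X^n),\psi\rangle$ is a semimartingale whose drift variation and quadratic variation have bounded expectations. Such processes are tight in $L^1(0,T)$. Hence the measure-valued paths $\nu^n$ are tight for convergence in measure in $t$.

Apply Skorokhod's theorem to a subsequence of $(x_0,\sigma,\beta,X^n)$, with $\nu^n$ included if $m=0$. We keep the notation and call the limits $X$ and $\nu$. The limit of the Brownian motions is a Brownian motion for the filtration generated by all the limits. Passing to a further subsequence, $X^n\rightharpoonup X$ in $L^4$ and $\xi^n\rightharpoonup\xi$ in $L^2$ of $\Omega\times[0,T]\times\OO$. Also, $\pi_NX^n\to\pi_NX$ strongly in the latter space.

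It\^o's formula for $\|(1-\pi_N)X^n\|^2_{H^{-1}}$ gives
\[
\E\int_0^T\langle\xi^n,(1-\pi_N)X^n\rangle dt\le C/\mu_N,
\]
where $\mu_N$ is the $N$-th eigenvalue. Letting $n\to\infty$ and then $N\to\infty$, we find
\begin{equation}\label{eq:cc}
\limsup_{n\to\infty}\E\iint\xi^nX^n\le\E\iint\xi X.
\end{equation}

\textbf{Step 2:} Identification of the limit.

We use that stochastic integrals converge if the Brownian motions converge and the integrands converge in $L^2(0,T;\ell^2)$ in probability \cite[Lemma 2.1]{DGT}. Progressive measurability of $\xi$ will follow from the limiting equation, which determines $\xi$.

Let $m>0$. Then $\xi^n-\phi(X^n)\to0$ in $L^2$, and \eqref{eq:cc} implies
\[
\E\iint(\phi(X^n)-\phi(X))(X^n-X)\to0.
\]
By strict monotonicity, $X^n\to X$ in measure. Thus $\xi=\phi(X)$ and $g^n\to\sigma(X)$ in $L^2$, and $X$ satisfies the equation.

Let $m=0$. By \eqref{eq:apriori}, $\nu_t=dx\,\nu_{t,x}$ with probability measures $\nu_{t,x}$ on $\R$ whose fourth moments are integrable. We denote integration against $\nu_{t,x}$ by a bar, so that $X=\bar r$. We have $|\xi|\le1$, and \eqref{eq:cc} reads $\E\iint\ov{|r|}\le\E\iint\xi X$. Hence $\xi X=\ov{|r|}$ a.e.

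For Carath\'eodory functions $f$ of at most quadratic growth and bounded $\psi$, we have $\langle f(X^n_t),\psi\rangle\to\langle\bar f_t,\psi\rangle$ in measure in $(\omega,t)$. The tested stochastic integrands in \eqref{eq:visc} and \eqref{eq:entropy} are bounded by $C(1+\sup_t\|X^n_t\|_2)\|g^n_t\|_2$. They are thus bounded in probability in $L^4(0,T;\ell^2)$, and so they converge in $L^2(0,T;\ell^2)$. The limit of \eqref{eq:visc} is condition (a) of Lemma \ref{lem:young}. Testing \eqref{eq:entropy} with $0\le\psi\in C_c^\infty(\OO)$ and using \eqref{eq:q} gives condition (b). So $\nu_{t,x}=\delta_{X_t(x)}$, and $X$ satisfies the equation.

In both cases $X$ is continuous in $H^{-1}$ by \cite[Theorem 4.2.5]{PR}.

\textbf{Step 3:} Return to the given basis.

Apply Steps 1 and 2 jointly to two subsequences. The two limits are weak solutions with the same data and noise, so they coincide. By the Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK}, $X^n$ (and $\nu^n$, if $m=0$) converge in probability on the original space. Step 2, repeated there, shows that the limit is a weak solution.\qed

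\section{Strong solutions and optimality}

\begin{thm}\label{thm:strong}
Let $m\in[0,1]$, and assume \textup{(A)} and $\sigma(0)=0$. Then the weak solution satisfies
\[
\sup_{t\le T}\E\|X_t\|_{m+1}^{m+1}+\E\int_0^T\|\xi_t\|^2_{H^1_0}dt\le C\big(1+\E\|x_0\|_{m+1}^{m+1}\big),
\]
where $C$ depends only on $L$, $T$ and $|\OO|$. In particular, \eqref{eq:main} holds as an It\^o equation in $H^{-1}$, with square integrable drift $\Delta\xi$.
\end{thm}

\begin{proof}
We use the approximations of Section \ref{sec:exist}. As $\phi_n$ is odd and concave on $[0,\infty)$, we have $|r|\phi_n'\le|\phi_n|$ and $r\phi_n\le2\Phi_n$. Also $\phi_n'\le2n$ and $|\phi_n|\le2+r\phi_n$. Hence
\[
\phi_n'|\sigma_n|^2\le C\phi_n'\big(\tfrac1n+|r|+r^2\big)\le C(1+\Phi_n).
\]
Formula \eqref{eq:entropy} with $\eta=\Phi_n$ and Gronwall's lemma give
\[
\sup_{t\le T}\E\int_\OO\Phi_n(X^n_t)+\E\iint|\nabla\xi^n|^2\le C\Big(1+\E\int_\OO\Phi_n(x_0)\Big).
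\]
The claim follows by lower semicontinuity.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $0<\gamma<\frac12$ and $m\in[0,1]$, and let $\OO=(-1,1)$ if $m=0$. Then
\[
dX\in\Delta\phi(X)dt+|X|^\gamma d\beta^1,\qquad X_0=0,
\]
has a nonzero weak solution on some stochastic basis. Hence pathwise uniqueness and uniqueness in law both fail.
\end{prop}

\begin{proof}
Let $S$ be Girsanov's solution of $dS=|S|^\gamma d\beta^1$, $S_0=0$. It is a Brownian motion $W$ time-changed by the inverse of $\int_0^\cdot|W|^{-2\gamma}$. By scaling, $S_t$ has the law of $t^pS_1$, where $p=1/(2-2\gamma)<1$.

\textbf{Case $m>0$:} Put $\sigma_n(r)=(|r|\vee\frac1n)^\gamma$. Let $X^n$ solve \eqref{eq:visc} with $g^n=\sigma_n(X^n)$, and let $dS^n=\sigma_n(S^n)d\beta^1$, both starting from zero. By time change, $S^n\to S$ in law. Apply It\^o's formula to $\langle j_\tau(X^n-S^n),\psi\rangle$, where $0\le\psi\in C_c^\infty(\OO)$ and $\int\psi=1$. Since $S^n$ is constant in space, the gradient term is nonpositive. Letting $\tau\to0$ and using \eqref{eq:apriori}, we get
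\[
\E|\langle X^n_t,\psi\rangle-S^n_t|\le\E\int_0^t\!\!\int_\OO|\phi_n(X^n)-\phi_n(S^n)||\Delta\psi|\le Ct.
\]
For $m>0$, Steps 1 and 2 of Section \ref{sec:exist} use only the continuity and linear growth of $\sigma$ and the uniform convergence of $\sigma_n$. They give a weak solution with $\E|\langle X_t,\psi\rangle|\ge t^p\E|S_1|-Ct$, which is positive for small $t$.

\textbf{Case $m=0$:} Let $g_t$ be the last zero of $S$ in $[0,t]$. For $\delta\ge0$ define
\[
\ell_t=1\wedge\Big(2\int_{g_t}^t\frac{1_{\{|S_s|>\delta\}}}{|S_s|}ds\Big)^{1/2},\qquad X_t(x)=S_t1_{\{|x|<1-\ell_t\}},
\]
\[
\xi_t(x)=\sgn(S_t)\Big(1\wedge\frac{1-|x|}{\ell_t}\Big)1_{\{|S_t|>\delta,\ \ell_t<1\}}.
\]
Let first $\delta>0$, and let $\psi$ be an eigenfunction. The process $\Psi_t=\int_{|x|<1-\ell_t}\psi\,dx$ has finite variation and jumps only when $S=0$. Moreover,
\[
S\,d\Psi=-\sgn(S)\frac{\psi(1-\ell)+\psi(\ell-1)}\ell1_{\{|S|>\delta,\ \ell<1\}}dt=\langle\xi,\psi''\rangle dt.
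\]
So $dX=\Delta\xi\,dt+|X|^\gamma d\beta^1$ by the product rule. By dominated convergence this remains true for $\delta=0$, and then $\xi\in\Sgn(X)$.

It remains to see that $X\ne0$. In Brownian time, $\int|S|^{-1}ds$ becomes $\int|W|^{-1-2\gamma}$. A Brownian excursion leaves zero faster than any power of time of order greater than $\frac12$. Since $1+2\gamma<2$, the integral converges at the start of every excursion. Thus $\ell<1$ on an initial part of each excursion.
\end{proof}

\appendix

\section{Non-degenerate approximations}

Let
\[
\phi_n(r)=r(r^2+n^{-2})^{\frac{m-1}2}+\frac rn,\qquad\Phi_n(r)=\int_0^r\phi_n.
\]
This is the regularization used in \cite[Section 3]{GR}. We consider
\begin{equation}\label{eq:visc}
dX^n=\Delta\phi_n(X^n)dt+g^nd\beta,\qquad X^n_0=x_0.
\end{equation}
Here $g^n=\sigma_n(X^n)$, where $\sigma_n$ is Lipschitz continuous in $r$ (possibly constant in $r$) and $|\sigma_n(r)|\le G+C|r|$ for a fixed $G\in\LL^4$.

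Equip $H^{-1}$ with the equivalent norm $\|v\|_*^2=\langle v,(\kappa-\Delta)^{-1}v\rangle$. If $w,z,h$ are the differences of two functions and of their images under $\phi_n$ and $\sigma_n$, then
\begin{align*}
2(\Delta z,w)_*+\|h\|_*^2&\le-2\langle z,w\rangle+2\kappa\langle z,(\kappa-\Delta)^{-1}w\rangle+\frac{C_n}\kappa\|w\|_2^2\\
&\le-\frac1n\|w\|_2^2+C_n'\|w\|_*^2
\end{align*}
for $\kappa$ large. So \eqref{eq:visc} has a unique solution by \cite[Theorem 4.2.4]{PR}. Once $g^n$ is fixed, the Galerkin argument of \cite[Appendix B]{GR} gives $X^n\in L^2(\Omega\times[0,T];H^1_0)$.

Let $\eta\in C^2(\R)$ with $\eta'(0)=0$ and $\eta''$ bounded, and put $q_n(r)=\int_0^r\eta'\phi_n'$. It\^o's formula (see \cite{K,DHV}) gives
\begin{equation}\label{eq:entropy}
\begin{split}
d\eta(X^n)={}&\Big(\Delta q_n(X^n)-\eta''(X^n)\phi_n'(X^n)|\nabla X^n|^2+\tfrac12\eta''(X^n)|g^n|^2\Big)dt\\
&+\eta'(X^n)g^nd\beta.
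\end{split}
\end{equation}
This holds against smooth test functions vanishing on $\partial\OO$. It also holds after integration over $\OO$, with the first term on the right omitted. Taking $\eta=r^2$ and truncations of $r^4$, the Burkholder--Davis--Gundy and Gronwall inequalities yield
\begin{equation}\label{eq:apriori}
\E\sup_{t\le T}\|X^n_t\|_2^2+\sup_{t\le T}\E\|X^n_t\|_4^4+\E\iint\phi_n'(X^n)|\nabla X^n|^2\le C,
\end{equation}
uniformly in $n$. If $m=0$, then $\phi_n'=n^{-2}(r^2+n^{-2})^{-3/2}+1/n$, and therefore
\begin{equation}\label{eq:q}
|q_n(r)|\le\|\eta''\|_\infty(1+r^2)/n.
\end{equation}

\section{A weighted Moreau--Yosida approximation}\label{app:F}

We study the convex functional \eqref{eq:F} for fixed $\lambda$ and $K$. Let $w,\rho\in L^2$ with $\rho\ge\delta>0$. The maximizer $\zeta$ solves the obstacle problem for $-\lambda\Delta$ with obstacles $0$ and $K$ and right-hand side $w-\rho\zeta\in L^2$. Hence $\zeta\in H^2$, see \cite{BS}. With
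\[
v=w-\rho\zeta+\lambda\Delta\zeta,\qquad D=\{v=0\},
\]
we have $\zeta=K$ on $\{v>0\}$ and $\zeta=0$ on $\{v<0\}$. Since $\Delta\zeta=0$ a.e.\ on level sets of $\zeta$, this proves \eqref{eq:D}.

For $z\in L^2$, $P\in H^1_0$, $b\in L^1$ and $h,k\in L^2(\OO;\ell^2)$ define
\[
\mathcal L=\int_\OO\Big(z\Delta\zeta+\zeta\nabla P\cdot\nabla\zeta-\frac12b\zeta^2+\frac{|h-k\zeta|^2}{2\rho}1_D\Big)dx.
\]
By \eqref{eq:D}, $|\mathcal L|$ grows at most linearly in $\|b\|_1$ and quadratically in the norms of the other arguments.

\begin{lem}\label{lem:static}
\textup{(i)} If $f,g\in L^2$ and $\rho+g\ge\delta/2$, then
\[
0\le F(w+f,\rho+g)-F(w,\rho)-\int_\OO\Big(f\zeta-\frac12g\zeta^2\Big)\le\int_{\{|v|<|f-g\zeta|\}}\frac{(f-g\zeta)^2}{2(\rho+g)}.
\]
\textup{(ii)} $\mathcal L$ is upper semicontinuous in $(w,\rho,z,P,b,h,k)$, for the norms above and $\rho\ge\delta$.
\end{lem}

\begin{proof}
(i) The lower bound follows by using $\zeta$ as a competitor. For a general competitor $\zeta+\psi$ we have $v\psi=-|v||\psi|$. Its value exceeds that of $\zeta$ by
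\[
\int_\OO\Big((v+f-g\zeta)\psi-\frac12(\rho+g)\psi^2-\frac\lambda2|\nabla\psi|^2\Big).
\]
Drop the gradient term and maximize pointwise.

(ii) Let $(w_n,\rho_n)\to(w,\rho)$. By \eqref{eq:D} the maximizers $\zeta_n$ are bounded in $H^2$, and every limit point is the maximizer for $(w,\rho)$. So $\zeta_n\to\zeta$ in $H^1_0$ and $\Delta\zeta_n\rightharpoonup\Delta\zeta$ in $L^2$. By \eqref{eq:D} again, every weak limit point $\chi$ of $1_{D_n}$ satisfies $(w-\rho\zeta)\chi=(w-\rho\zeta)1_D$. Outside $D$ we have $w-\rho\zeta=v\ne0$, so $|D_n\setminus D|\to0$. These facts imply the claim.
\end{proof}

\begin{lem}\label{lem:ito}
Suppose that
\[
dw=\Delta z\,dt+h\,d\beta,\qquad d\theta=(\Delta P+b)dt+k\,d\beta
\]
hold weakly, where $w,z,h,k\in\LL^2$, $b\in\LL^1$, $P\in\LL^2\cap L^2(\Omega\times[0,T];H^1_0)$ and $w_0\in L^2(\Omega;L^2)$. Assume $0\le\theta\le C$ for a constant $C$, and let $\rho=\delta+\theta$. Then, for all $t$,
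\[
\E F(w_t,\rho_t)\le\E F(w_0,\rho_0)+\E\int_0^t\mathcal L\,ds.
\]
\end{lem}

\begin{proof}
Let $\Pi_j=\pi_{N_j}e^{\Delta/j}$, with $N_j$ so large that $\|\Pi_j-e^{\Delta/j}\|_{L^1\to L^\infty}\le1/j$. These operators commute with $\Delta$ and converge strongly to the identity on $L^1$, $L^2$, $H^1_0$ and $H^{-1}$. For large $j$ we have $\Pi_j\theta\ge-\delta/4$. The pair $(\Pi_jw,\delta+\Pi_j\theta)$ is an It\^o process in a finite-dimensional affine space.

By Lemma \ref{lem:static}(i), the restriction of $F$ to this space is $C^{1,1}$ on $\{\inf\rho>\delta/2\}$, with derivative $(\zeta,-\zeta^2/2)$. Wherever its second derivative exists, its value in the direction $(f,g)$ is at most $\int_D(f-g\zeta)^2/\rho$. So the It\^o drift of $F$, evaluated at almost any point of the space, is bounded by $\mathcal L$.

Apply It\^o's formula to a mollification of $F$, and remove the mollification by Lemma \ref{lem:static}(ii) and Fatou's lemma. This proves the claim for the projected processes. Finally let $j\to\infty$, using Lemma \ref{lem:static}(ii), the growth bound on $\mathcal L$, and the lower semicontinuity of $F$.
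\end{proof}

\section{Measure-valued solutions of the sign equation}\label{app:young}

\begin{lem}\label{lem:young}
Let $\sigma$ satisfy \textup{(A)} and let $x_0\in L^4(\Omega,\mathcal F_0;L^4)$. Let $\nu_{\omega,t,x}$ be progressively measurable probability measures on $\R$, write $\bar f=\int f\,d\nu$, and suppose $\ov{r^4}\in\LL^1$. For $\eta\in C^2(\R)$ with bounded $\eta''$ define, for a.e.\ $x$,
\[
M_t(\eta)=\eta(x_0)+\frac12\int_0^t\ov{\eta''|\sigma|^2}\,ds+\int_0^t\ov{\eta'\sigma}\,d\beta,\qquad J_t(\eta)=\bar\eta_t-M_t(\eta).
\]
Assume the following.
\begin{itemize}
\item[(a)] $X=\bar r$ solves $dX=\Delta\xi\,dt+\bar\sigma\,d\beta$ weakly, with $X_0=x_0$, $|\xi|\le1$ and $\xi X=\ov{|r|}$.
\item[(b)] If $\eta$ is convex and $\eta'(0)=0$, then for a.e.\ $(\omega,x)$ the path $J(\eta)$ agrees a.e.\ with a nonpositive, nonincreasing function.
\end{itemize}
Then $\nu=\delta_X$ a.e.
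\end{lem}

\begin{proof}
We argue for a fixed $x$ outside a null set.

\textbf{Step 1:} Excursions.

Choose $\eta_+$ as in (b) vanishing exactly on $(-\infty,0]$, and let $\eta_-(r)=\eta_+(-r)$. By (b), the paths $\ov{\eta_\pm}$ have nonnegative c\`adl\`ag versions $A^\pm$ without upward jumps. So the sets $\{t\in(0,T):A_t^\pm>0\}$ are open. We call their components excursions. At a.e.\ time outside all excursions, $\nu_t=\delta_0$.

By (a), $\xi r=|r|$ for $\nu$-a.e.\ $r$. Hence, a.e.\ on an excursion of $A^\pm$, we have $\xi=\pm1$ and $\nu$ is carried by $\pm[0,\infty)$. If the excursion starts at $t_0>0$, then $A^\pm_{t_0}=0$. By right continuity and Jensen's inequality,
\begin{equation}\label{eq:entrance}
\operatorname*{ess\,lim}_{t\downarrow t_0}\ov{|r|}_t=0.
\end{equation}

Put $k_t=J_t(\mathrm{id})$ and $k_0=0$. By (a), for a.e.\ $t$ the function $\int_0^t\xi$ belongs to $H^2$ and has Laplacian $k_t$. The Laplacian of $\int_s^t\xi$ vanishes a.e.\ on the level sets $\{\int_s^t\xi=\pm(t-s)\}$. By Fubini's theorem, $k$ is therefore a.e.\ constant on every excursion, and it is zero on an excursion starting at time $0$.

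\textbf{Step 2:} A two-point inequality.

Let $\HH$ be the Hilbert space with norm $\big(\eta(0)^2+\eta'(0)^2+\|\eta''\|^2_{H^1(\R)}\big)^{1/2}$. Then $M$ is a continuous $\HH^*$-valued semimartingale. Let $e(\eta)=\eta'(0)$ and $\tilde J=J-ke$. Apply (b) to
\[
\tfrac12\|\eta''\|_\infty r^2\pm(\eta-\eta'(0)r),
\]
for $\eta$ in a countable dense subset of $\HH$. This shows that $\tilde J$ has an adapted c\`adl\`ag version of finite variation in $\HH^*$. We set $\tilde J_{0-}=0$. By (b), the increments of $\tilde J$ are nonpositive on all convex $\eta\in\HH$.

Let $j=j_\tau$. Every $\mu\in\HH^*$ has the form $\mu(\eta)=c_0\eta(0)+c_1\eta'(0)+\kappa(\eta'')$ with $\kappa\in H^{-1}(\R)$. So $\mu\mapsto j*\mu=c_0j-c_1j'+j''*\kappa$ is bounded from $\HH^*$ to $\HH$, and $Q(\mu)=\mu(j*\mu)$ is a bounded quadratic form. We write $[f]=\int\!\!\int f(r,r')\nu(dr)\nu(dr')$, so that $Q(\nu)=[j(r-r')]$.

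Fix $s$ outside a null set, or $s=0$, and consider the semimartingale
\[
U_t=M_t+\tilde J_t+k_se,\qquad t\ge s.
\]
By Step 1, $U_t=\nu_t$ for a.e.\ $t$ in the remainder of the excursion containing $s$ (for $s=0$, in an excursion starting at $0$). In It\^o's formula for $Q(U)$, the process $\tilde J$ contributes $\int d\tilde J\big(j*(U_-+U)\big)$. This is nonincreasing on the excursion, because $j*U_-$ and $j*U$ are convex there. On the excursion $M$ contributes
\[
\tfrac12\big[j''(r-r')|\sigma(r)-\sigma(r')|^2\big]dt+f\,d\beta,\qquad f=\big[j'(r-r')(\sigma(r)-\sigma(r'))\big],
\]
and the drift is at most $L\tau$. Define
\[
N_t=L\tau t+\int_0^tf\,d\beta,\qquad R_t=N_t-\min_{s\le t}N_s.
\]
Letting $s$ run through a countable dense set, we see that $Q(\nu)-N$ is essentially nonincreasing on every excursion. By \eqref{eq:entrance}, and because $Q(U_{0-})=Q(\delta_{x_0})=0$, each excursion is entered with $Q=0$. Hence $Q(\nu_t)\le R_t$ for a.e.\ $t$.

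\textbf{Step 3:} Conclusion.

Let $\Gamma=[|r-r'|]$. Then $\Gamma\le R+\tau$, and $|f|^2\le2L(\Gamma+\Gamma^2)$ by \eqref{eq:YW}. Apply It\^o's formula to $j_{\tau'}(R)$. The reflection term does not contribute, since $j_{\tau'}'(0)=0$. For a.e.\ $t$ we obtain
\[
\E\Gamma_t\le\tau+\tau'+\E j_{\tau'}(R_t)\le C\big(\tau+\tau'+\tau\|j''_{\tau'}\|_\infty\big).
\]
Letting $\tau\to0$ and then $\tau'\to0$ gives $\Gamma=0$, so $\nu$ is a Dirac mass.
\end{proof}

\end{document}
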